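\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cmb}[1]{\mathsf{#1}}
\newcommand{\Id}{\cmb{I}}
\newcommand{\true}{\cmb{true}}
\newcommand{\false}{\cmb{false}}
\newcommand{\suc}{\cmb{suc}}
\newcommand{\eq}{\cmb{eq}}
\newcommand{\push}{\cmb{push}}
\newcommand{\pop}{\cmb{pop}}
\newcommand{\tp}{\cmb{top}}
\newcommand{\ret}{\cmb{ret}}
\newcommand{\rd}{\cmb{read}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title{Two unary functions suffice for the adequacy of numeral systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\maketitle

\begin{abstract}
A numeral system of the $\la$-calculus is adequate if every total
recursive function is definable on it. Adequacy follows from the
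definability of three unary functions: successor, predecessor and test
for zero. Nour conjectured in 1997 that no two unary recursive
functions have this property.

We refute the conjecture. The successor and the primality test are
enough, whereas a single unary function never is. More generally, we
determine exactly when the definability of one unary recursive function
and finitely many recursive tests implies adequacy: the function must
have finitely many orbits covering $\N$, and the tests must bound every
number effectively along its orbit.
\end{abstract}


\section{Introduction}

There are many ways of representing the natural numbers by normal
$\la$-terms, and not all of them allow one to program. The usual
criterion is that a numeral system supports all the total recursive
functions as soon as it supports the successor, the predecessor and the
test for zero \cite{barendregt84}. Intrigila \cite{intrigila94} and
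Nour \cite{nour97} studied the independence of these requirements. In
particular, none of the three functions can be dropped.

This does not rule out a better choice of functions. Nour showed that
one binary function can replace the three unary ones, and conjectured
that two unary functions cannot \cite{nour97}. We know of no earlier
solution. In this paper, we show that the least number of unary
functions needed is exactly two, and that one of them can be the
successor and the other a familiar predicate. This comes from a
necessary and sufficient condition that applies to every finite set of
unary recursive functions of which at most one has infinite range. The
main work lies in necessity, for which we must build numeral systems
that support given operations and still cannot be decoded.


\section{The $\la$-calculus and its numeral systems}

For background on the untyped $\la$-calculus, see \cite{barendregt84}.
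Between terms, $=$ denotes $\beta$-conversion. We write $M^iN$ for
$M(\cdots(MN))$ with $i$ occurrences of $M$, and use the terms
\[
\begin{array}{c}
\Id=\la x.x,\qquad \Omega=(\la x.xx)(\la x.xx),\qquad
\pair MN=\la z.zMN,\\[1mm]
\true=\la xy.x,\qquad \false=\la xy.y.
\end{array}
\]
The {\em standard numerals} are the $\beta\eta$-normal terms
$\num0=\Id$ and $\num{n+1}=\pair\false{\num n}$. All total recursive
functions are definable on them. We fix closed terms $\suc$ and $\eq$
such that $\suc\,\num n=\num{n+1}$, and $\eq\,\num m\,\num n$ is $\true$
if $m=n$ and $\false$ otherwise. Terms specified by recursive equations
are obtained with a fixed-point combinator. A closed term is {\em
solvable} if it has a head normal form. Conversion and solvability are
recursively enumerable.

We rely on three classical results.

\begin{description}
\item[(F1)] (Kleene, see \cite[Chap.~8]{barendregt84}.) If $(M_n)$ is a
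recursive sequence of closed terms, then there is a closed term $M$ such
that $M\,\num n=M_n$ for all $n$.

\item[(F2)] (B\"ohm's theorem for finite sets \cite{bohm79}.) If
$M_1,\ldots,M_k$ are pairwise distinct closed $\beta\eta$-normal terms
and $N_1,\ldots,N_k$ are closed terms, then there is a closed term $B$
such that $BM_j=N_j$ for all $j$.

\item[(F3)] (Wadsworth \cite{wadsworth76}, see also
\cite[Chaps.~18--19]{barendregt84}.) In Scott's model $D_\infty$,
application is continuous, a closed term denotes $\bot$ iff it is
unsolvable, and $\sem\Id$ is the least fixed point of
$\sem{\la rxy.x(ry)}$.
\end{description}

We follow the definitions of \cite{nour97}. A {\em numeral system} is a
sequence $\bd=(d_n)_{n\in\N}$ of pairwise distinct closed
$\beta\eta$-normal terms. A function $g:\N^p\to\N$ is {\em definable on
$\bd$} if there is a closed term $G$ such that
$G\,d_{n_1}\cdots d_{n_p}=d_{g(n_1,\ldots,n_p)}$ for all
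$n_1,\ldots,n_p$. The system is {\em adequate} if all total recursive
functions are definable on it. From now on, recursive functions are
total unless we say otherwise.

The {\em test for zero} is the function that maps $0$ to $0$ and all
other numbers to $1$. An {\em encoder} for $\bd$ is a closed term $E$
such that $E\,\num n=d_n$ for all $n$. A {\em decoder} is a closed term
$D$ such that $D\,d_n=\num n$ for all $n$. The next lemma is standard.

\begin{lemma}
\label{lem-code}
A numeral system is adequate iff it has an encoder and a decoder.
\end{lemma}

\begin{proof}
If $G$ defines $g$ on the standard numerals, then the term
\[
\la x_1\ldots x_p.E(G(Dx_1)\cdots(Dx_p))
\]
defines $g$ on $\bd$. Conversely, let $S$, $P$ and $Z$ define the
successor, the predecessor and the test for zero on $\bd$. Applying (F1)
to the sequence $(S^nd_0)$ gives an encoder. By (F2), there is $B$ such
that $Bd_0=\true$ and $Bd_1=\false$. A closed solution of
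$Dx=B(Zx)\,\num0\,(\suc(D(Px)))$ is a decoder.\qed
\end{proof}


\section{Bases}

\begin{definition}[Basis]
A set of unary recursive functions is a {\em basis} if every numeral
system on which all of them are definable is adequate.
\end{definition}

Successor, predecessor and test for zero form a basis. Nour's conjecture
\cite[Sect.~4]{nour97} is the following statement: there are no
recursive $f,g:\N\to\N$ such that, for every numeral system $\bd$, the
functions $f$ and $g$ are definable on $\bd$ iff $\bd$ is adequate.
Since the ``if'' direction always holds, this says that no basis has two
elements.

A {\em test} is a unary recursive function of finite range. Predicates
are identified with their characteristic functions. Tests are special
because their results can always be read: by (F2), a single term tells
apart the finitely many numerals they may return. There is in general no
such term for a function of infinite range.

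Consider for instance the successor together with one of the following
tests:

\begin{center}
\begin{tabular}{l@{\qquad}l}
$n$ is a square & basis\\
$n$ is a prime & basis\\
$n$ is different from $0$ & not a basis\\
$n$ has an odd number of $1$'s in binary & not a basis\\
\end{tabular}
\end{center}

\noindent
The third line is Theorem 3 of \cite{nour97}. All four will follow from
our conditions.


\section{Conditions for being a basis}

Fix a recursive function $f:\N\to\N$ and tests $t_1,\ldots,t_r$, where
$r\ge0$. We write $t(n)$ for the tuple $(t_1(n),\ldots,t_r(n))$. The
{\em orbit} of $n$ is $O(n)=\{f^i(n)\mid i\in\N\}$. Let
\[
m\sim_\ell n\quad\mbox{iff}\quad t(f^i(m))=t(f^i(n))
\mbox{ for all }i<\ell.
\]

An encoder has to produce every numeral. The obvious way is to apply $f$
repeatedly to finitely many numerals known in advance. A decoder has to
recognize a numeral $d_m$. The obvious way is to observe
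$t(m),t(f(m)),\ldots$ until only finitely many values of $m$ remain
possible, and then to use (F2). A $\la$-term is of course not confined
to these methods, since it may inspect the structure of its argument.
Our main result is that, when all numeral systems are considered, these
methods nevertheless decide the matter.

\begin{theorem}[Characterization of bases]
\label{thm-main}
The set $\{f,t_1,\ldots,t_r\}$ is a basis iff the following two
conditions hold:
\begin{description}
\item[(A)] finitely many orbits of $f$ cover $\N$;
\item[(B)] there is a recursive function $L$ such that, for all $m$ and
$n$, if $m\sim_{L(n)}n$ then $m<L(n)$.
\end{description}
\end{theorem}

The proof occupies Sections \ref{sec-suff} and \ref{sec-nec}. We first
draw the consequences.

\begin{corollary}
\label{cor-two}
The successor and the test for squares form a basis, and so do the
successor and the test for primes. In particular, Nour's conjecture is
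false.
\end{corollary}

\begin{proof}
Condition (A) holds since $O(0)=\N$.

For squares, let $L(n)=(n+1)^2+1$ and assume that $m\sim_{L(n)}n$. Both
$n^2$ and $(n+1)^2$ lie in the interval $[n,n+L(n))$. Hence, their
translates by $m-n$ are consecutive squares. These differ by $2n+1$, so
the smaller one is $n^2$, and $m=n<L(n)$.

For primes, let $q$ be the least prime such that $q\ge n$. By
Dirichlet's theorem, a search finds primes $p_0=q,p_1,\ldots,p_{q-1}$
such that $p_j\ge q$ and $p_j\equiv j\pmod q$. Let $L(n)=1+\max_jp_j$
and assume that $m\sim_{L(n)}n$. Then all the numbers $p_j+m-n$ are
prime. One of them is divisible by $q$, hence equal to $q$. Since
$p_j\ge q$, we get $m\le n<L(n)$.\qed
\end{proof}

\begin{corollary}
The least cardinality of a basis is two.
\end{corollary}

\begin{proof}
If $r=0$, then $m\sim_\ell n$ always holds, so (B) fails. Hence, neither
a singleton nor, a fortiori, the empty set is a basis.\qed
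\end{proof}

The theorem also contains two of the three independence results of
\cite{nour97}. With the test for zero, the predecessor violates (A), and
the successor violates (B) at $n=1$. Finally, the last test of our table
is the Thue--Morse sequence, which satisfies $t(3\cdot2^j+i)=t(i)$ for
$i<2^j$. With the successor, it violates (B) at $n=0$.


\section{Sufficiency proof}
\label{sec-suff}

Assume (A) and (B), and let $F,T_1,\ldots,T_r$ define $f,t_1,\ldots,t_r$
on a numeral system $\bd$.

\begin{lemma}
\label{lem-enc}
The sequence $\bd$ is recursive and has an encoder.
\end{lemma}

\begin{proof}
Let the orbits of $g_1,\ldots,g_p$ cover $\N$. Given $n$, search for $i$
and $j$ such that $f^i(g_j)=n$. Then $d_n$ is the $\beta$-normal form of
$F^id_{g_j}$, which can be computed. We conclude by (F1).\qed
\end{proof}

\begin{lemma}
\label{lem-dec}
The system $\bd$ has a decoder.
\end{lemma}

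\begin{proof}
By (F2), for every $k$ there is a closed term $B_k$ such that
$B_kd_j=\num j$ for all $j<k$. Since $\bd$ is recursive and conversion
is recursively enumerable, such a term can be found by search. So we may
assume that $(B_k)$ is recursive.

Let $K$ exceed all the values of $t_1,\ldots,t_r$. Let $Q_n$ be the
abstraction over $x$ of the Boolean conjunction of the terms
\[
\eq\;\bigl(B_K(T_j(F^ix))\bigr)\;\num{t_j(f^i(n))}
\qquad(i<L(n),\ 1\le j\le r).
\]
Then $Q_nd_m$ is $\true$ if $m\sim_{L(n)}n$, and $\false$ otherwise. By
(F1), there are closed terms $Q$ and $B$ such that $Q\,\num n=Q_n$ and
$B\,\num n=B_{L(n)}$. Take a closed solution of
\[
D'ax=Qax\,(Bax)\,(D'(\suc\,a)x).
\]
Given $m$, let $n$ be the least number such that $m\sim_{L(n)}n$. It
exists because $m\sim_{L(m)}m$. Then $D'\,\num0\,d_m=B_{L(n)}d_m$, which
is $\num m$ since $m<L(n)$ by (B). So $D'\,\num0$ is a decoder.\qed
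\end{proof}

By Lemma \ref{lem-code}, $\bd$ is adequate.


\section{Necessity proof}
\label{sec-nec}

We begin with (A). The counting argument extends the one used by Nour
for the predecessor \cite[Theorem 4]{nour97}.

\begin{lemma}
\label{lem-A}
If (A) fails, then $\{f,t_1,\ldots,t_r\}$ is not a basis.
\end{lemma}

\begin{proof}
For each $k$, choose $m_k\notin O(0)\cup\ldots\cup O(k)$. The set
$Y=\{m_k\mid k\in\N\}$ is infinite and meets each orbit in a finite set.
Let $\pi(x)=1$ if $f^i(x)=x$ for some $i\ge1$, and $\pi(x)=0$ otherwise.
For $X\subseteq Y$, consider the finite sets
\[
\tau_X(n)=\{(x,\pi(x))\mid x\in X\cap O(n)\}.
\]
We have $O(f(n))=O(n)$ if $\pi(n)=1$, and $O(f(n))=O(n)\setminus\{n\}$
otherwise. Therefore, $\tau_X(f(n))=\tau_X(n)\setminus\{(n,0)\}$.

Let $d^X_n=\pair{\num n}{\num c}$, where $c$ is the canonical code of
$\tau_X(n)$. This is a numeral system. The function $f$ is definable on
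it, since the two components of $d^X_{f(n)}$ are recursive functions of
those of $d^X_n$. As $t_j$ has finite range, the sequence
$(d^X_{t_j(n)})_n$ is recursive. So $t_j$ is definable too, by (F1) and
the first projection.

Distinct sets $X$ give distinct systems, so there are uncountably many
of them. But an adequate system is determined by its first numeral and a
term defining its successor. Hence, only countably many are
adequate.\qed
\end{proof}

In the rest of this section, we assume that (A) holds and (B) fails.
Counting is now useless, because every system on which $f$ is definable
is recursive. Instead, we let some numerals imitate others. A numeral
will consist of a visible number and a stack. It behaves like its
visible number for a while, and then finds its true value on the stack.
A would-be decoder is misled because it cannot check that a stack is
empty.

\subsection{Stacks}

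For a word $w\in\{0,1\}^*$, let $[w]=\la x.W(w,x)$, where
\[
W(\eps,x)=x,\qquad W(0w,x)=\la y.\,x\,W(w,y),\qquad
W(1w,x)=\la y.\,y\,W(w,x),
\]
with $y$ fresh. In particular, $[\eps]$ is $\Id$. These terms are
$\beta$-normal and pairwise distinct. The only possible $\eta$-redex is
$W(0,x)=\la y.xy$. So $[w]$ is $\beta\eta$-normal when $w$ does not end
with $0$. Let
\[
\begin{array}{c}
\push_0=\la rxy.x(ry),\qquad \push_1=\la rxy.y(rx),\\[1mm]
\pop_0=\la sz.s\,\Id\,z,\qquad \pop_1=\la sz.s\,z\,\Id,\qquad
\tp=\la s.s(\la z.\true)(\la z.\false).
\end{array}
\]
For $b\in\{0,1\}$ and every word $w$, direct computation gives
\[
\begin{array}{c}
\push_b[w]=[bw],\qquad \pop_b[bw]=[w],\qquad \pop_0[\eps]=[\eps],\\[1mm]
\tp[\eps]=\tp[0w]=\true,\qquad \tp[1w]=\false.
\end{array}
\]
Thus, the empty stack behaves as an infinite stack of zeros. By
Wadsworth's result, this remains so for an arbitrary observer.

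\begin{lemma}
\label{lem-opaque}
Let $M$ be a closed term such that $M[\eps]$ is solvable. Then
$M(\push_0^k\Omega)$ is solvable for some $k$. For every such $k$ and
every word $v$, the term $M[0^kv]$ is solvable.
\end{lemma}

\begin{proof}
By (F3), $\sem{M[\eps]}$ is different from $\bot$ and is the supremum of
the elements $\sem{M(\push_0^k\Omega)}$. So one of these is different
from $\bot$. Since $\sem\Omega=\bot$ and $[0^kv]=\push_0^k[v]$,
monotonicity gives
$\sem{M(\push_0^k\Omega)}\sqsubseteq\sem{M[0^kv]}$.\qed
\end{proof}

\subsection{Assignment of states}

A {\em ray} is an injective sequence $\rho$ of the form
$\rho(j)=f^j(g)$. We first locate the failure of (B) on a single ray.

\begin{lemma}
\label{lem-ray}
There is a ray $\rho$ with decidable range such that no recursive
function $L$ satisfies
\begin{equation}
\label{eq-ray}
\rho(j)\sim_{L(x)}x\ \Longrightarrow\ j<L(x)
\qquad\mbox{for all $j$ and $x$.}
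\end{equation}
\end{lemma}

\begin{proof}
An infinite orbit is the range of a ray, and two infinite orbits that
meet differ by a finite set. From a finite family of orbits covering
$\N$, extract a maximal subfamily of pairwise disjoint infinite orbits.
This partitions $\N$ into a finite set $C$ and the ranges of rays
$\rho_1,\ldots,\rho_p$. Each range is decidable, as we can enumerate all
of them in parallel.

Suppose that each $\rho_i$ satisfies (\ref{eq-ray}) with a recursive
function $L_i$. Let $L(x)$ be the least number that exceeds the elements
of $C$, the numbers $L_i(x)$, and the numbers $\rho_i(j)$ with
$j<L_i(x)$. Then $L$ satisfies (B), a contradiction.\qed
\end{proof}

Fix such a ray $\rho$. A number is {\em old at $m$} if it is not of the
form $\rho(j)$ with $j\ge m$. This is decidable. If $f(x)$ is old at
$m$, then so is $x$.

We are going to give each number $x$ a {\em state}
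$\sigma(x)=(a_x,w_x)\in\N\times\{0,1\}^*$. We call $x$ {\em plain} if
$\sigma(x)=(x,\eps)$. The number $\rho(0)$ and all numbers outside the
ray are declared plain. The other states are assigned in increasing
order along the ray, by a priority construction without injury (see
\cite{soare87} for the method). Let $(\varphi_e)$ be a standard
enumeration of the unary partial recursive functions. One should think
of $\varphi_e(n)$ as the depth to which a decoder inspects the empty
stack of a plain number $n$.

\begin{definition}[Chance]
A {\em chance} for $e$ at position $m$ is a triple $(n,k,\ell)$ such
that:
\begin{enumerate}
\item $n<m$, $n$ is plain, and the computation of $\varphi_e(n)$ halts
within $m$ steps with value $k-1$;
\item $f^\ell(n)$ is the $k$-th plain term of the sequence
$f(n),f^2(n),\ldots$, and is old at $m$;
\item $\rho(m)\sim_\ell n$.
\end{enumerate}
The chance is {\em visible at $m'$} if $f^\ell(n)$ is old at $m'$.
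\end{definition}

In a chance, $\ell\ge k\ge1$, and $k$ and $\ell$ are determined by $e$
and $n$. The chances for $e$ at $m$ that are visible at $m'$ can be
computed from the states of the numbers that are old at $m'$. Indeed,
for each $n<m$ that is plain and old at $m'$, run $\varphi_e(n)$ for $m$
steps. If it halts, follow the orbit of $n$ up to its $k$-th plain term
or to a number that is not old at $m'$.

The stages of the construction are indexed by some of the positions
$m\ge1$, starting with $m=1$. When stage $m$ begins, the numbers that
have a state are exactly those that are old at $m$.

\medskip
\noindent{\bf Stage $m$.} A chance $(n,k,\ell)$ for $e$ at $m$ is {\em
free} if $e$ has not yet acted and, among the indices $e'<e$ that have
not yet acted, none has a chance that is visible at $m$ at a position in
$[m,m+\ell]$.

If no $e<m$ has a free chance at $m$, declare $\rho(m)$ plain and go to
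stage $m+1$.

Otherwise, the least such $e$ {\em acts}, using its free chance
$(n,k,\ell)$ with the least $n$. Let $c=\rho(m+\ell)$. For $i\le\ell$,
let $p_i$ be the number of plain terms in the list
$n,f(n),\ldots,f^{i-1}(n)$, and let
\[
z_i=0^{k-p_i}\,1\,0^c\,1.
\]
Note that $p_0=0$ and $p_\ell=k$. For $i<\ell$, put
\begin{equation}
\label{eq-copy}
\sigma(\rho(m+i))=(a_y,\,w_yz_i)\qquad\mbox{where }y=f^i(n).
\end{equation}
This makes sense because $y$ is old at $m$. Declare $c$ plain and go to
stage $m+\ell+1$.

\medskip
Every stage is effective, so $\sigma$ is recursive. The numbers in
(\ref{eq-copy}) are not plain. Every stage declares a number on the ray
plain, so every sequence $x,f(x),f^2(x),\ldots$ has infinitely many
plain terms.

\begin{lemma}
\label{lem-chances}
If $\varphi_e$ is defined on all plain numbers, then $e$ has chances at
infinitely many positions.
\end{lemma}

\begin{proof}
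Suppose that $e$ has no chance at any position $m\ge m_0$. Given $x$,
compute:
\begin{itemize}
\item the least $q$ such that $n=f^q(x)$ is plain;
\item $k=\varphi_e(n)+1$, and the index $\ell$ of the $k$-th plain term
of $f(n),f^2(n),\ldots$;
\item a number $b\ge m_0$, greater than $n$ and than the running time of
$\varphi_e(n)$, such that $f^\ell(n)$ is old at $b$.
\end{itemize}
Let $L(x)=\max(b,q+\ell)$. If $\rho(j)\sim_{L(x)}x$, then
$\rho(j+q)\sim_\ell n$. If moreover $j\ge L(x)$, then $(n,k,\ell)$ is a
chance for $e$ at $j+q\ge m_0$, which is excluded. So the recursive
function $L$ satisfies (\ref{eq-ray}), contrary to the choice of
$\rho$.\qed
\end{proof}

\begin{lemma}
\label{lem-acts}
If $e$ has chances at infinitely many positions, then $e$ acts.
\end{lemma}

\begin{proof}
By induction on $e$. Suppose that $e$ never acts. Each $e'<e$ acts at
most once and, by the induction hypothesis, has chances at only finitely
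many positions if it never acts. So there is $m_0>e$ such that:
\begin{itemize}
\item every action of an index $e'<e$, at a stage $m$ with a chance
$(n,k,\ell)$, satisfies $m+\ell<m_0$;
\item no index $e'<e$ that never acts has a chance at a position
$m\ge m_0$.
\end{itemize}
Take a chance $(n',k',\ell')$ for $e$ at a position $m'\ge m_0$.

Assume first that $m'$ is not a stage. Then some $e''$ acts at a stage
$m$ with a chance $(n,k,\ell)$ such that $m<m'\le m+\ell$. By the choice
of $m_0$, we have $e''>e$. The number $f^{\ell'}(n')$ is plain and old
at $m'$, whereas $\rho(m),\ldots,\rho(m'-1)$ are not plain. So it is old
at $m$, and the chance of $e$ is visible at $m$. But then the chance of
$e''$ was not free, a contradiction.

Thus, $m'$ is a stage. The indices $e'<e$ that have not acted before it
never act, and have no chance at $m'$ or later. So the chance of $e$ is
free, and some index $e''\le e$ acts at stage $m'$. This contradicts the
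choice of $m_0$ if $e''<e$, and our supposition if $e''=e$.\qed
\end{proof}

\subsection{The numeral system}

We now show that $f$ can be computed on states by stack operations. Let
$w^-$ be the word $w$ without its first letter, with $\eps^-=\eps$.
Define a partial function $R$, which jumps to the numbers written on top
of the stack, by
\[
R(a,\,1\,0^c\,1\,v)=R(c,v),\qquad
R(a,v)=(a,v)\ \mbox{ if $v$ does not begin with $1$.}
\]
By induction on the number of jumps,
\begin{equation}
\label{eq-ret}
R(a,u)=(a',u')\quad\mbox{implies}\quad R(a,uz)=R(a',u'z),
\end{equation}
one side of the last equation being defined iff the other is. Finally,
let
\[
\Phi(a,w)=R(a_{f(a)},\,w_{f(a)}\,w^-).
\]

\begin{lemma}
\label{lem-inv}
For every number $x$:
\begin{enumerate}
\item either $x$ is plain, or $w_x$ begins with $0$ and ends with $1$;
\item $t(a_x)=t(x)$;
\item $\Phi(\sigma(x))=\sigma(f(x))$.
\end{enumerate}
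Moreover, $\sigma$ is injective.
\end{lemma}

\begin{proof}
We prove the three properties in turn, each by induction on the stage at
which $x$ gets its state. If $x$ is plain, the first two are trivial. As
for the third, $\Phi(x,\eps)=R(\sigma(f(x)))$, which is $\sigma(f(x))$
by the first property for $f(x)$. Otherwise, $x=\rho(m+i)$ is given by
(\ref{eq-copy}), where $y=f^i(n)$ is plain or got its state at an
earlier stage.

1. The word $w_yz_i$ ends with $1$. If $y$ is not plain, it begins with
$0$ because $w_y$ does. If $y$ is plain, then $p_i<p_{i+1}\le k$, so
$z_i$ begins with $0$.

2. We have $t(a_x)=t(a_y)=t(y)$, and $t(y)=t(x)$ since
$\rho(m)\sim_\ell n$.

3. If $y$ is not plain, then $w_y\ne\eps$ and $z_{i+1}=z_i$. If $y$ is
plain, then $w_y=\eps$ and $z_{i+1}=z_i^-$. In both cases,
$(w_yz_i)^-=w_y^-z_{i+1}$. From $\Phi(\sigma(y))=\sigma(f(y))$ and
(\ref{eq-ret}), we get
\[
\Phi(\sigma(x))=R(a_{f(y)},\,w_{f(y)}z_{i+1}).
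\]
If $i+1<\ell$, the argument of $R$ is $\sigma(f(x))$. Its word begins
with $0$, so $R$ leaves it unchanged. If $i+1=\ell$, then $f(y)$ is
plain and $z_\ell=1\,0^c\,1$. The result is then $(c,\eps)$, which is
$\sigma(f(x))$ since $f(x)=c$.

For injectivity, assume that $\sigma(x)=\sigma(x')$. If this state has
an empty word, then $x$ and $x'$ are plain, hence equal. Otherwise, both
are on the ray. Choose $i$ such that $f^i(x)$ is plain. By the third
property, $\sigma(f^i(x))=\sigma(f^i(x'))$, so $f^i(x)=f^i(x')$ by the
previous case. As $f$ is injective on the ray, $x=x'$.\qed
\end{proof}

Let $d_x=\pair{\num{a_x}}{[w_x]}$. By Lemma \ref{lem-inv}, these terms
are $\beta\eta$-normal and pairwise distinct. They form a recursive
numeral system $\bd$.

\begin{lemma}
\label{lem-def}
The functions $f,t_1,\ldots,t_r$ are definable on $\bd$.
\end{lemma}

\begin{proof}
By (F1), there is a closed term $G_j$ such that
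$G_j\,\num a=d_{t_j(a)}$ for all $a$. Since $t_j(a_x)=t_j(x)$, the term
$\la p.\,p(\la as.G_ja)$ defines $t_j$.

For $f$, take closed solutions of
\[
\begin{array}{rcl}
\ret\,a\,s&=&\tp\,s\;\pair as\;(\rd\,\num0\,(\pop_1s)),\\[1mm]
\rd\,c\,s&=&\tp\,s\;(\rd\,(\suc\,c)\,(\pop_0s))\;(\ret\,c\,(\pop_1s)).
\end{array}
\]
We have $\ret\,\num a\,[1\,0^c\,1\,v]=\ret\,\num c\,[v]$, and
$\ret\,\num a\,[v]=\pair{\num a}{[v]}$ if $v$ does not begin with $1$.
So $\ret\,\num a\,[v]=\pair{\num{a'}}{[v']}$ whenever $R(a,v)=(a',v')$.
By (F1), there is a closed term $H$ such that, for all $a$,
\[
H\,\num a=\la s.\,\ret\;\num{a_{f(a)}}\;
(\push_{b_1}(\cdots(\push_{b_j}s)))
\qquad\mbox{where }w_{f(a)}=b_1\cdots b_j.
\]
Let $F=\la p.\,p(\la as.Ha(\pop_0s))$. As $w_x$ does not begin with $1$,
we have $\pop_0[w_x]=[w_x^-]$. Therefore,
$Fd_x=\pair{\num{a'}}{[v']}$ where $(a',v')=\Phi(\sigma(x))$. By Lemma
\ref{lem-inv}, this is $d_{f(x)}$.\qed
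\end{proof}

\begin{lemma}
\label{lem-nodec}
The system $\bd$ has no decoder.
\end{lemma}

\begin{proof}
Suppose that $D$ is a decoder, and let
\[
M_n=\la s.\;\eq\;(D\pair{\num n}{s})\;\num n\;\Id\;\Omega.
\]
If $\sigma(x)=(n,w)$, then $M_n[w]$ is $\Id$ if $x=n$, and $\Omega$
otherwise. In particular, $M_n[\eps]$ is solvable for every plain $n$.

Let $\varphi_e$ be the partial recursive function that, on input $n$,
runs the head reductions of all the terms $M_n(\push_0^j\Omega)$ in
parallel, and returns the first $j$ for which a head normal form is
found. By Lemma \ref{lem-opaque}, $\varphi_e$ is defined on all plain
numbers. By Lemmas \ref{lem-chances} and \ref{lem-acts}, $e$ acts at
some stage $m$, with a chance $(n,k,\ell)$. Then $k=\varphi_e(n)+1$ and,
by (\ref{eq-copy}) with $i=0$,
\[
\sigma(\rho(m))=(n,w)\qquad\mbox{where }w=0^k\,1\,0^c\,1.
\]
By Lemma \ref{lem-opaque}, $M_n[w]$ is solvable. But $n$ is plain and
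$\rho(m)$ is not, so $\rho(m)\ne n$ and $M_n[w]=\Omega$, a
contradiction.\qed
\end{proof}

By Lemmas \ref{lem-code}, \ref{lem-def} and \ref{lem-nodec}, the set
$\{f,t_1,\ldots,t_r\}$ is not a basis. With Lemma \ref{lem-A} and
Section \ref{sec-suff}, this proves Theorem \ref{thm-main}.


\section{Conclusion}

Nour \cite{nour97} showed that none of the three usual functions is
redundant, and conjectured that three unary functions are always needed.
We have shown that the right number is two, and have characterized the
finite bases with at most one function of infinite range. Another way to
a two-element basis, which does not seem to have been noticed, is to
make effective Sierpi\'nski's theorem that countably many maps of an
infinite set into itself are compositions of two maps
\cite{sierpinski35}. It yields a pair of coding functions built for the
purpose, and gives no information about a prescribed pair. Theorem
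\ref{thm-main} does not cover sets with several functions of infinite
range, such as successor and squaring. There, a numeral that imitates
another one must also respect the equations between different
compositions of the functions, and we leave the classification of these
sets open.


\begin{thebibliography}{9}

\bibitem{barendregt84}
H.~P. Barendregt.
\newblock {\em The Lambda Calculus: Its Syntax and Semantics}.
\newblock North-Holland, revised edition, 1984.

\bibitem{bohm79}
C.~B\"ohm, M.~Dezani-Ciancaglini, P.~Peretti, and S.~Ronchi Della Rocca.
\newblock A discrimination algorithm inside $\lambda$-$\beta$-calculus.
\newblock {\em Theoretical Computer Science}, 8:271--291, 1979.

\bibitem{intrigila94}
B.~Intrigila.
\newblock Some results on numeral systems in $\lambda$-calculus.
\newblock {\em Notre Dame Journal of Formal Logic}, 35(4):523--541, 1994.

\bibitem{nour97}
K.~Nour.
\newblock A conjecture on numeral systems.
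\newblock {\em Notre Dame Journal of Formal Logic}, 38(2):270--275, 1997.
\newblock Also arXiv:0905.0755, whose numbering we follow.

\bibitem{sierpinski35}
W.~Sierpi\'nski.
\newblock Sur les suites infinies de fonctions d\'efinies dans les
ensembles quelconques.
\newblock {\em Fundamenta Mathematicae}, 24:209--212, 1935.

\bibitem{soare87}
R.~I. Soare.
\newblock {\em Recursively Enumerable Sets and Degrees}.
\newblock Springer, 1987.

\bibitem{wadsworth76}
C.~P. Wadsworth.
\newblock The relation between computational and denotational properties
for Scott's $D_\infty$-models of the lambda-calculus.
\newblock {\em SIAM Journal on Computing}, 5(3):488--521, 1976.

\end{thebibliography}

\end{document}
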